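\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[A non-commutative sum formula]
{A non-commutative sum formula for interpolated multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{interpolated multiple zeta values, sum formula, cyclic sum formula}
\subjclass[2010]{Primary 11M32, Secondary 16W99}

\begin{document}

\begin{abstract}
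We refine Yamamoto's sum formula and cyclic sum formula for interpolated
multiple zeta values into one identity for each index, and prove that these
identities give all sum formulas with polynomial coefficients.
We also show that the formulas whose coefficients are uniform in the depth
all follow from the cyclic sum formula.
\end{abstract}

\maketitle

\section{Introduction}
An index is a tuple $\bk=(k_1,\ldots,k_n)$ of positive integers.
It has weight $|\bk|=k_1+\cdots+k_n$ and depth $n$, and is admissible if
$k_1\geq 2$. Let $I(k,n)$ be the set of admissible indices of weight $k$ and
depth $n$. For admissible $\bk$, Yamamoto \cite{Y} introduced
\begin{equation}\label{eq:def}
\zeta^t(\bk)=\sum_{m_1\geq\cdots\geq m_n>0}
\frac{t^{\#\{i\,\mid\, m_i=m_{i+1}\}}}{m_1^{k_1}\cdots m_n^{k_n}},
\end{equation}
which is the multiple zeta value for $t=0$ and the multiple zeta-star value
for $t=1$. Throughout this paper, $t$ is an arbitrary complex number.
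He proved the sum formula
\begin{equation}\label{eq:SF}
\sum_{\bk\in I(k,n)}\zeta^t(\bk)
=\Biggl(\sum_{j=0}^{n-1}\binom{k-1}{j}t^j(1-t)^{n-1-j}\Biggr)\zeta(k)
\end{equation}
for $k>n$ and, extending \cite{HO,OW}, the cyclic sum formula
\begin{equation}\label{eq:CSF}
\begin{split}
&\sum_{i=1}^n\sum_{j=1}^{k_i-1}
\zeta^t(k_i+1-j,k_{i+1},\ldots,k_n,k_1,\ldots,k_{i-1},j)\\
&=(1-t)\sum_{i=1}^n\zeta^t(k_i+1,k_{i+1},\ldots,k_n,k_1,\ldots,k_{i-1})
+t^nk\zeta(k+1)
\end{split}
\end{equation}
for any index of weight $k>n$.

Both formulas have been generalized. Li--Qin \cite{LQ} and
Hirose--Murahara--Ono \cite{HMO} extended \eqref{eq:SF} to relations of
Ohno--Zagier type and of Ohno type. The classical cyclic sum formula is
contained in the cyclic relation of \cite{HMM} and in the sandwiched cyclic
sum formula of Hirose--Sato \cite{HS}. Sums whose coefficients are polynomials
in $k_1,\ldots,k_n$ were studied in \cite{BKSYY}, where they are reduced to
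boundedly many terms and some relations among them are found.
In this paper we determine \emph{all} linear relations among such sums that
hold in every large weight.

The relations come from a refinement of \eqref{eq:CSF} in which no cyclic sum
is taken. Let $\zeta^t_{<N}(\bk)$ be the part of \eqref{eq:def} with $m_1<N$,
with $\zeta^t_{<N}(\emptyset)=1$. Let $\zeta^t(\bk\mid\bl)$ be the series
\eqref{eq:def} with each term multiplied by $\zeta^{1-t}_{<m_1}(\bl)$; this is
a variant of the series of Kaneko--Yamamoto \cite{KY}.
For any non-empty index $\bk$ and $j\geq1$, put
\begin{align*}
\rho(\bk)&=\sum_{i=1}^n(-1)^{i-1}\sum_{l=1}^{k_i-1}
\zeta^t(k_i+1-l,k_{i+1},\ldots,k_n\mid l,k_{i-1},\ldots,k_1)\\
&\quad+t\sum_{i=2}^n(-1)^i
\zeta^t(k_i+1,k_{i+1},\ldots,k_n\mid k_{i-1},\ldots,k_1)\\
&\quad-\zeta^t(k_1+1,k_2,\ldots,k_n),\\
\pi_j(\bk)&=\lim_{N\to\infty}
\sum_{\substack{0\leq i\leq n-j\\ k_{i+1}=\cdots=k_{i+j}=1}}(-1)^i
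\zeta^{1-t}_{<N}(k_i,\ldots,k_1)\,\zeta^t_{<N}(k_{i+j+1},\ldots,k_n).
\end{align*}

\begin{thm}\label{thm:NC}
For every non-empty index $\bk$, we have
\[\rho(\bk)+\sum_{j\geq1}\zeta(j+1)\pi_j(\bk)=0.\]
In particular, $\rho(\bk)=0$ if no entry of $\bk$ equals $1$.
\end{thm}

These are the coefficients of one identity of non-commutative power series,
whose trace is \eqref{eq:CSF} and whose abelianization is \eqref{eq:SF}.

By a \emph{polynomial coefficient} we mean a complex-valued function on
non-empty indices which is a polynomial in each depth and is zero in large
depth. For any function $P$ on indices, put
\[S_{k,n}(P)=\sum_{\bk\in I(k,n)}P(\bk)\zeta^t(\bk),\qquad
S_k(P)=\sum_{n\geq1}S_{k,n}(P).\]
A formula such as \eqref{eq:SF} has the form $S_k(P)=0$, its right hand side
being the part of depth one. We write $\doteq$ for a \emph{formal} equality,
that is, one which holds when each $1/m$ in the series is replaced by an
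indeterminate $\epsilon_m$. Thus a formal equality uses nothing but the
harmonic product, and the $\zeta^t(\bk)$ are formally linearly independent.

\begin{thm}\label{thm:poly}
Let $P$ be a polynomial coefficient. Then $S_k(P)=0$ for all large $k$ if and
only if there is a polynomial coefficient $L$ such that, for all large $k$,
\begin{gather}
S_k(P)\doteq\sum_{|\bl|=k-1}L(\bl)\rho(\bl),\label{eq:L1}\\
\sum_{|\bl|=k-1}L(\bl)\pi_j(\bl)\doteq0\qquad(j\geq1).\label{eq:L2}
\end{gather}
This gives a bijection between such $P$ and the polynomial coefficients $L$
satisfying \eqref{eq:L2}.
\end{thm}

For example, \eqref{eq:L2} holds whenever $L$ is divisible by
$\prod_i(l_i-1)$ in each depth. The cyclic sum formula corresponds only to
cyclically invariant $L$.

The formula \eqref{eq:SF} has the further feature that one expression works in
all depths. We call a function on non-empty indices \emph{uniform} if it is a
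polynomial in depth one, and is given in all depths $n\geq2$ by one finite
linear combination of the expressions
\begin{equation}\label{eq:unif}
k_1^{d}k_n^{d'}\sum_{1<i_1<\cdots<i_l<n}k_{i_1}^{d_1}\cdots k_{i_l}^{d_l}
\qquad(l,d,d',d_1,\ldots,d_l\geq0).
\end{equation}
The uniform functions form a ring containing $n$, $k_1$, $k_n$ and all
$\sum_i i^ak_i^b$. In any one depth they give all polynomials.
In this class, Yamamoto's two formulas are best possible.

\begin{thm}\label{thm:unif}
Let $n_0\geq2$.
\begin{enumerate}
\item Let $P_0,\ldots,P_s$ be uniform. Suppose that for each $n\geq n_0$ there
is a polynomial $Q_n$ such that
\[\sum_{j=0}^sS_{k,n-j}(P_j)=Q_n(k)\zeta(k)\]
for all large $k$. Then for each $n\geq n_0$ and all large $k$, this identity
is a linear combination of the formulas \eqref{eq:CSF}.
\item For $s=0$, the hypothesis of \textup{(1)} holds if and only if, in each
depth $n\geq n_0$, the value $P_0(\bk)$ depends only on
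\[\begin{cases}
\text{the weight }|\bk| & (t\neq1),\\
\text{the cyclic class of }(k_1+k_n-1,k_2,\ldots,k_{n-1}) & (t=1).
\end{cases}\]
\end{enumerate}
\end{thm}

These theorems concern the actual numbers $\zeta^t(\bk)$ and assume no
transcendence conjecture. We have not been able to decide whether
Theorem \ref{thm:unif} (2) remains true when the formula is assumed in a single
depth only. Corollary \ref{cor:multi} is a related uniqueness result in a
single depth.

Section 2 sets up the generating series, and Theorem \ref{thm:NC} is proved in
Section 3. In Section 4 we give a criterion for a sum formula to hold, deduce
Theorem \ref{thm:poly}, and treat interpolation with several parameters.
Section 5 contains the proof of Theorem \ref{thm:unif}.

\section{General setup for generating series}
Let $T=\C\langle X,Y\rangle$, and put
\[A=X+tY,\qquad B=Y,\qquad C=A-B=X-(1-t)Y.\]
We write $Z_k=YX^{k-1}$ and $Z_\bk=Z_{k_1}\cdots Z_{k_n}$. In any algebra where
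the inverses exist, we set
\[R(v)=(v-A)^{-1},\qquad h(v)=1+BR(v)=(v-C)(v-A)^{-1}.\]
In this section and the next we work in $\C\langle\!\langle X,Y\rangle\!\rangle$,
and limits are taken coefficientwise. With
$z=Y(m-X)^{-1}=\sum_kZ_km^{-k}$, we have $h(m)=(1+(1-t)z)(1-tz)^{-1}$, so
\[h(m)=1+\sum_{j\geq1}t^{j-1}z^j,\qquad
h(m)^{-1}=1+\sum_{j\geq1}(1-t)^{j-1}(-z)^j.\]
Hence $H_m=h(m)\cdots h(1)$, with $H_0=1$, satisfies
\begin{equation}\label{eq:H}
H_{m-1}=\sum_\bk\zeta^t_{<m}(\bk)Z_\bk,\qquad
H_{m-1}^{-1}=\sum_\bk(-1)^n\zeta^{1-t}_{<m}(k_n,\ldots,k_1)Z_\bk
\end{equation}
(compare \cite[Proposition 3.7]{Y}). Since $R(m)=(m-X)^{-1}(1-tz)^{-1}$, we
also have
\begin{equation}\label{eq:F}
F:=\sum_{m\geq1}\frac1mR(m)H_{m-1}
=\sum_{\bk\text{ admissible}}\zeta^t(\bk)X^{k_1-2}Z_{k_2}\cdots Z_{k_n},
\end{equation}
where $m$ plays the role of $m_1$ in \eqref{eq:def}.

Each coefficient of $H_m^{\pm1}$ grows at most like a power of $\log m$, and
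$[B^j,h(m)]=O(m^{-2})$. Therefore the limit
\[\Pi_j=\lim_{N\to\infty}H_N^{-1}B^jH_N
=B^j+\sum_{m\geq1}H_m^{-1}[B^j,h(m)]H_{m-1}\]
exists. By \eqref{eq:H}, it equals $\sum_\bk\pi_j(\bk)Z_\bk$.

\begin{lem}\label{lem:rho}
We have
\[\sum_{\bk\neq\emptyset}\rho(\bk)Z_\bk\doteq
CF-\sum_{m\geq1}\frac1mH_{m-1}^{-1}AR(m)H_{m-1}.\]
\end{lem}
\begin{proof}
Let $F_m$ be the $m$-th term of \eqref{eq:F}. The right hand side is
\[\sum_{m\geq1}\bigl\{-(H_{m-1}^{-1}-1)XF_m-t(H_{m-1}^{-1}-1)YF_m-YF_m\bigr\},\]
in which every word begins with $Y$. By \eqref{eq:H} and \eqref{eq:F}, the
coefficients of $Z_\bk$ in the three terms are the three lines in the
definition of $\rho(\bk)$.
\end{proof}

\section{The non-commutative sum formula}

\subsection{A telescoping identity}
By Lemma \ref{lem:rho}, Theorem \ref{thm:NC} is equivalent to the following
proposition. The first step of the proof adapts the partial fraction argument
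of Hoffman--Ohno \cite{HO}, with conjugation by $H_N$ in place of the cyclic
sum.

\begin{prop}\label{prop:NC}
We have
\begin{equation}\label{eq:NC}
CF=\sum_{m\geq1}\frac1mH_{m-1}^{-1}AR(m)H_{m-1}-\sum_{j\geq1}\zeta(j+1)\Pi_j.
\end{equation}
\end{prop}
\begin{proof}
Put $c_m=R(m)H_{m-1}$ and, for $N\geq0$,
\[U_N=H_N^{-1}(N-C)\sum_{m>N}\frac{c_m}{m-N}.\]
From $(m+1-A)c_{m+1}=H_m=(m-C)c_m$ we get, for $m\geq N\geq1$,
\[\frac{(N-A)c_{m+1}-(N-1-C)c_m}{m+1-N}=c_m-c_{m+1}.\]
Sum over $m\geq N$ and use $H_N^{-1}(N-C)=H_{N-1}^{-1}(N-A)$. Since
$c_m\to0$, this gives $U_N-U_{N-1}=H_{N-1}^{-1}c_N$. As $U_0=-CF$, we obtain
\begin{equation}\label{eq:UN}
U_N=-CF+\sum_{m=1}^NH_{m-1}^{-1}R(m)H_{m-1}.
\end{equation}

To estimate $U_N$, write $U_N=H_N^{-1}(N-C)G_NH_N$ with
\[G_N=\sum_{m>N}\frac{R(m)h(m-1)\cdots h(N+1)}{m-N}.\]
Regard $G_N$ as a series in $A$ and $B$, and let $G_N^0$ be its value at $A=0$.
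At $A=0$ everything commutes, so \eqref{eq:UN} and the duality
$\zeta(2,\{1\}^{j-1})=\zeta(j+1)$ give
\[(N+B)G_N^0=\sum_{j\geq1}\zeta(j+1)B^j+\sum_{m=1}^N\frac1m.\]
In particular $G_N^0=O(N^{-1}\log N)$. The coefficient in $G_N$ of a word
containing $A$ is positive, and is at most $1/N$ times the coefficient of the
word obtained by deleting every $A$. Hence $G_N-G_N^0=O(N^{-2}\log N)$ and
$(N-C)G_N=(N+B)G_N^0+O(N^{-1}\log N)$. It follows that
\[U_N=\sum_{j\geq1}\zeta(j+1)\Pi_j+\sum_{m=1}^N\frac1m+o(1).\]
Insert this in \eqref{eq:UN}, use $R(m)-\frac1m=\frac1mAR(m)$, and let
$N\to\infty$.
\end{proof}

\subsection{Traces}\label{ss:trace}
A linear functional $\mu$ on an algebra is a \emph{trace} if
$\mu(uw)=\mu(wu)$ for all $u,w$. Applying a trace on $T$ to the part of degree
$k\geq1$ of \eqref{eq:NC}, we get
\begin{equation}\label{eq:trace}
\mu\bigl((CF)_k\bigr)=\bigl(\mu(A^k)-\mu(B^k)\bigr)\zeta(k+1).
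\end{equation}
Let $\bk$ have weight $k>n$, and let $\mu$ be the sum of the coefficients of
the $k$ rotations of the word $Z_\bk$. Then \eqref{eq:trace} is exactly
\eqref{eq:CSF}. The coefficient of $X^k$ gives a tautology. These functionals
span the traces in degree $k$ which vanish at $Y^k$. Thus \eqref{eq:trace} is a
linear combination of the formulas \eqref{eq:CSF} whenever $\mu(Y^k)=0$.

If $X$ and $Y$ are made to commute, \eqref{eq:NC} becomes
$F=\sum_{k\geq2}\zeta(k)(A^{k-1}-B^{k-1})/C$. The coefficient of
$X^{k-n-1}Y^{n-1}$ in this identity is \eqref{eq:SF}.

\section{Sum formulas with polynomial coefficients}

\subsection{Hurwitz multiple zeta functions}
For an admissible index $\ba=(a_1,\ldots,a_r)$, consider the meromorphic
function
\[\zeta(\ba;x)=\sum_{m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac1{(m_i-x)^{a_i}}.\]
We also put $\zeta(\emptyset;x)=1$ and
$\zeta(1;x)=\sum_{m\geq1}\bigl(\frac1{m-x}-\frac1m\bigr)$.
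The next lemma and its method are due to Bouillot \cite{Bo}. We give the proof
because we need to include $\zeta(1;x)$. Compare \cite{HMOz}, where the
relations among parametrized multiple series are determined.

\begin{lem}\label{lem:indep}
These functions are linearly independent over $\C(x)$.
\end{lem}
\begin{proof}
If $\ba'$ denotes $\ba$ without its last entry, then
\[\zeta(\ba;x)=\zeta(\ba;x-1)+(1-x)^{-a_r}\zeta(\ba';x-1).\]
Suppose that $\sum r_\ba(x)\zeta(\ba;x)=0$ is a non-trivial relation. Choose it
with the least maximal depth $d\geq1$, and then with the fewest terms of depth
$d$. Normalize it so that $r_\bb=1$ for some $\bb$ of depth $d$. Subtracting
the relation at $x-1$ gives a relation among the $\zeta(\ba;x-1)$ with fewer
terms of depth $d$, which must be trivial. So the $r_\ba$ of depth $d$ are
constants, and
\[r_{\bb'}(x-1)-r_{\bb'}(x)=\sum_a r_{(\bb',a)}(1-x)^{-a}.\]
The right hand side has exactly one pole in $\C$. The left hand side has either
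none or at least two, a contradiction.
\end{proof}

\subsection{A criterion}
Put $\bar A=A-1$, and let $\frm\subset T$ be the ideal generated by $X-1$ and
$Y$, or equivalently by $\bar A$ and $B$. We call a linear functional on $T$
\emph{polynomial} if it vanishes on a power of $\frm$. It then extends to the
$\frm$-adic completion $\widehat T$. Since $X^a=\sum_i\binom ai(X-1)^i$, the
rule
\begin{equation}\label{eq:lambda}
\lambda(X^{k_1-2}Z_{k_2}\cdots Z_{k_n})=P(\bk)
\end{equation}
is a bijection between polynomial coefficients $P$ and polynomial functionals
$\lambda$. As $C$ is a unit of $\widehat T$, the rule
\[\mu(u)=\lambda(C^{-1}u)\]
gives another such bijection $P\leftrightarrow\mu$, and
$S_k(P)=\mu((CF)_{k-1})$.

For $v\neq1$ and $\xi=1/(v-1)$, we have
$h(v)=1+\sum_{a\geq1}B\bar A^{a-1}\xi^a$ in $\widehat T$. Define operators
$D_a$ on $T$ by
\[h(v)^{-1}u\,h(v)=u+\sum_{a\geq1}\xi^aD_a(u),\]
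and put $D_\ba=D_{a_r}\cdots D_{a_1}$. The operator $D_a$ raises the degree in
$\bar A,B$ by $a$, and $D_1(u)=[u,B]$. For $K=h(v_m)\cdots h(v_1)$ we have
\begin{equation}\label{eq:conj}
K^{-1}uK=\sum_\ba D_\ba(u)\sum_{m\geq m_1>\cdots>m_r>0}
\xi_{m_1}^{a_1}\cdots\xi_{m_r}^{a_r}.
\end{equation}

\begin{prop}\label{prop:crit}
Let $P\leftrightarrow\mu$. There is a polynomial $Q$ with
$S_k(P)=Q(k)\zeta(k)$ for all large $k$ if and only if
\begin{align}
\mu(K^{-1}A^jK)&=\mu(A^j),\label{eq:A}\\
\mu(K^{-1}B^jK)&=\mu(B^j)\label{eq:B}
\end{align}
for all $j\geq1$ and all finite products $K$ of elements $h(v)$.
In this case $Q(k)=\mu(A^{k-1})$ for all $k\geq1$.
\end{prop}
\begin{proof}
Put $\alpha_{i,\ba}=\mu(D_\ba\bar A^i)$ and $\beta_{j,\ba}=\mu(D_\ba B^j)$ for
$i,j\geq1$. Only finitely many of these are non-zero, and $\beta_{j,\ba}=0$ if
$a_1=1$. By \eqref{eq:conj}, the conditions \eqref{eq:A} and \eqref{eq:B} say
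that $\alpha_{i,\ba}=\beta_{j,\ba}=0$ for all $\ba\neq\emptyset$.

Substitute $(xX,xY)$ for $(X,Y)$ in \eqref{eq:NC}, working in a quotient
$T/\frm^N$ on which $\mu$ is defined. For small $x\in\C$ the series converge
absolutely, their $m$-th terms being $O(m^{-2+O(|x|)})$. With
$\xi_m=x/(m-x)$, the element $h(m)$ becomes $1+\sum_aB\bar A^{a-1}\xi_m^a$, and
$x(R(m)-\frac1m)$ becomes $\xi_m-\frac xm+\sum_{i\geq1}\bar A^i\xi_m^{i+1}$.
Applying $x\mu$ and using \eqref{eq:conj}, we find
\begin{equation}\label{eq:gen}
\begin{split}
\sum_{k\geq2}S_k(P)x^k&=\mu(1)\,x\zeta(1;x)
+\sum_{i,\ba}\alpha_{i,\ba}\,x^{i+1+|\ba|}\zeta(i+1,\ba;x)\\
&\quad-\sum_{j,\ba}\zeta(j+1)\beta_{j,\ba}\,x^{j+1+|\ba|}\zeta(\ba;x).
\end{split}
\end{equation}
Write $Q(k)=\sum_{i\geq0}q_i\binom{k-1}{i}$. Then
\[\sum_{k\geq2}Q(k)\zeta(k)x^k=\sum_{i\geq0}q_ix^{i+1}\zeta(i+1;x).\]
The required identity holds for all large $k$ exactly when this differs from
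\eqref{eq:gen} by a polynomial. By Lemma \ref{lem:indep}, that means
$q_0=\mu(1)$ and, for each $i\geq1$ and each $\ba$,
\[\alpha_{i,\ba}-\delta_{\ba,\emptyset}\,q_i
-\sum_{j\geq1}\zeta(j+1)\beta_{j,(i+1,\ba)}\,x^{j+1}=0.\]
Comparing powers of $x$, this is equivalent to \eqref{eq:A} and \eqref{eq:B}
together with $q_i=\mu(\bar A^i)$ for all $i\geq0$. The last condition says
$Q(k)=\mu(A^{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The ``if'' part follows from Theorem \ref{thm:NC}.

Call a polynomial functional $\mu$ \emph{reduced} if $\mu(K^{-1}A^jK)=0$ for
all $j\geq0$ and all $K$. Equivalently, $\mu$ vanishes at $1$ and at all
$D_\ba\bar A^i$ with $i\geq1$. These elements are homogeneous in $\bar A,B$,
and
\[D_\ba\bar A^i\equiv\bar A^iB\bar A^{a_1-1}\cdots B\bar A^{a_r-1}\pmod{BT}.\]
So they form a basis of a graded complement of $BT$ in $T$. Since the $Z_\bl$
with $\bl\neq\emptyset$ form a basis of $BT$, the rule $L(\bl)=\mu(Z_\bl)$ is a
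bijection between reduced functionals and polynomial coefficients $L$.
Defining $P_L\leftrightarrow\mu$, we get an injective map $L\mapsto P_L$.

Apply a reduced $\mu$ to the part of degree $k-1$ in Lemma \ref{lem:rho}.
The last sum there is formally
$\sum_{m,j\geq1}\epsilon_m^{j+1}H_{m-1}^{-1}A^jH_{m-1}$. It contributes
nothing, as we see by expanding $\mu(K^{-1}A^jK)=0$ in the variables
$\epsilon_i=1/v_i$. Hence \eqref{eq:L1} holds for $P=P_L$. By formal linear
independence, it holds for no other $P$.

Now suppose that $S_k(P)=0$ for all large $k$, and let $P\leftrightarrow\mu$.
By Proposition \ref{prop:crit} with $Q=0$, the functional $\mu$ is reduced and
satisfies \eqref{eq:B}. So $P=P_L$ for some $L$. Expanding \eqref{eq:B} in the
$\epsilon_i$ gives \eqref{eq:L2} for $j<k-1$. For $j=k-1$ the sum in
\eqref{eq:L2} is $\mu(B^{k-1})$, which is zero for large $k$, and for $j>k-1$
all its terms vanish. This proves the ``only if'' part and the bijection.
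\end{proof}

\begin{ex}
Let $t=0$, and let $L(p,q)$ be an antisymmetric polynomial with $L(1,q)=0$,
such as $(p-1)(q-1)(p-q)$. Expanding $\rho(p,q)$ by the harmonic product gives
\begin{align*}
&\sum_{(a,b,c)\in I(k,3)}\bigl(2L(a+b-1,c)+L(a+c-1,b)\bigr)\zeta(a,b,c)\\
&\qquad=\sum_{(a,b)\in I(k,2)}
\Bigl(L(a-1,b)-2\sum_{q=1}^{b-1}L(k-1-q,q)\Bigr)\zeta(a,b).
\end{align*}
\end{ex}

\subsection{Application to interpolation with several parameters}
For $t_1,\ldots,t_{n-1}\in\C$, define $\zeta^{t_1,\ldots,t_{n-1}}(\bk)$ by
replacing the numerator in \eqref{eq:def} with $\prod_{i:\,m_i=m_{i+1}}t_i$.
Among these interpolations, only Yamamoto's has a sum formula like
\eqref{eq:SF}.

\begin{cor}\label{cor:multi}
Fix $n\geq2$. There is a polynomial $Q$ with
$\sum_{\bk\in I(k,n)}\zeta^{t_1,\ldots,t_{n-1}}(\bk)=Q(k)\zeta(k)$ for all
large $k$ if and only if $t_1=\cdots=t_{n-1}$.
\end{cor}
\begin{proof}
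Sufficiency is \eqref{eq:SF}. For necessity, we may assume $r=n-1\geq2$, and we
use the above setting with $t=0$. Define $\lambda$ on words in $\bar A,B$ by
$\lambda(u_1\cdots u_r)=\prod_{i:\,u_i=\bar A}t_i$, and by zero on words of
other lengths. With $\xi_m=x/(m-x)$,
\[x^2\lambda\bigl(F(xX,xY)\bigr)=\sum_{m_1\geq\cdots\geq m_n>0}
\frac{x}{m_1}\,\xi_{m_1}\cdots\xi_{m_n}\prod_{i:\,m_i=m_{i+1}}t_i.\]
So the sum in question is $S_k(P)$ for the corresponding $P$.

Since $\mu=\lambda$ on $\frm^r$, Proposition \ref{prop:crit} shows that
$\lambda$ kills $D_1^{r-1}\bar A$ and $D_1^{r-2-j}D_2B^j$ for
$1\leq j\leq r-2$. Here $D_2B^j=[B^j,B\bar A]$. Identify $B^p\bar AB^q$ with
the commutative monomial $u^pw^q$. These elements become
\[(w-u)^{r-1},\qquad u(u^j-w^j)(w-u)^{r-2-j}.\]
They vanish along $u=w$ to the orders $r-1,r-2,\ldots,1$, so they span the
forms of degree $r-1$ divisible by $u-w$. As $\lambda(u^pw^{r-1-p})=t_{p+1}$,
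all the $t_i$ are equal.
\end{proof}

\section{Completeness of the sum formula and the cyclic sum formula}
Every trace satisfies \eqref{eq:A} and \eqref{eq:B}. We prove a converse for a
class of matrix algebras, and then realize uniform functions in such algebras.

\subsection{Subspaces containing all commutators}
The following lemma is in the spirit of \cite{AJ}, where brackets with elements
of low degree are used to study the lower central series of a free algebra.

\begin{lem}\label{lem:comm}
Let $\cA$ be a $\C$-algebra generated by $A$ and $C$. If a subspace $M$
contains all $[A^i,C^j]$ and is stable under $\ad A$, $\ad A^2$, $\ad C$ and
$\ad C^2$, then $M\supset[\cA,\cA]$.
\end{lem}
\begin{proof}
We may assume that $\cA$ is free. Suppose that $M$ contains all commutators of
degree less than $d$. For letters $a_1,\ldots,a_l$ we have
\begin{equation}\label{eq:cyc}
[u,a_1\cdots a_l]=\sum_{p=1}^l[a_{p+1}\cdots a_l\,u\,a_1\cdots a_{p-1},a_p].
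\end{equation}
So it suffices to treat $[w,A]$ and $[w,C]$ for words $w$ of length $d-1$.

We compute in degree $d$, modulo $M$. By induction $[uu',A]\equiv[u'u,A]$.
For a commutator $g$ of degree $d-2$, this gives
\[0\equiv[g,A^2]=[Ag+gA,A]\equiv2[Ag,A].\]
Taking $g=[u,u']$, we obtain $[Auu',A]\equiv[Au'u,A]\equiv[uAu',A]$. Hence the
class of $[w,A]$ depends only on its bidegree $(i,j)$ in $A,C$. By
\eqref{eq:cyc}, $i$ times this class is the class of $[C^j,A^i]$, which is
zero. The same argument applies to $[w,C]$.
\end{proof}

\begin{prop}\label{prop:matrix}
Let $A,C$ be endomorphisms of a finite-dimensional complex vector space $E$,
generating the unital algebra $\cA$. Put $B=A-C$ and $W=BE$. Assume that
$B|_W$ is invertible, and that in some basis of $W$ every $BA^j|_W$ is upper
triangular with constant diagonal. Let $\mu$ be a linear functional on $\cA$
which satisfies \eqref{eq:A} for all products $K$ of elements $h(v)$, with $v$
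outside the spectra of $A$ and $C$. Then $\mu$ is a trace.
\end{prop}
\begin{proof}
Let $M$ be the span of all $K^{-1}A^jK-A^j$. We show that $M\supset[\cA,\cA]$.
We may assume $W\neq0$; let $y\neq0$ be the eigenvalue of $B|_W$.

Let $G$ be the set of units $g\in1+B\cA$ such that $g^{-1}ug-u\in M$ for all
$u\in M+\C[A]$. It is a linear algebraic group containing every $h(v)$.
The elements $h(v)-1$ span $B\C[A]$, which generates the non-unital algebra
$B\cA$. Hence $G$ spans $\C+B\cA$.

\emph{Step 1: an idempotent.}
For large $v_0$, the element $b=h(v_0)-1$ has image $W$, and $b|_W$ has a
single eigenvalue $\chi-1=y/v_0+O(v_0^{-2})$. Choose $v_0$ so that $\chi$ is
not a root of unity. Then $E=W\oplus\ker b$. The projection $e$ onto $W$ is a
polynomial in $b$ without constant term, so $e\cA=B\cA$. Put $f=1-e$.
The semisimple part $f+\chi e$ of $h(v_0)$ lies in $G$, and hence so does
$f+ze$ for every $z\neq0$.

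Any $g\in G$ has the form $f+\kappa+\phi$ with $\kappa=ege$ and $\phi=egf$.
Conjugation by $f+ze$ shows that $f+\kappa+z\phi\in G$ for $z\neq0$, and hence
also for $z=0$. Thus $f+\kappa$ and $1+z\phi$ lie in $G$. As $g$ varies, the
elements $\kappa$ span $e\cA e$ and the elements $\phi$ span $e\cA f$.

\emph{Step 2: the off-diagonal part.}
Conjugating $A^j$ by $f+ze$, we see that $fA^je$ and $eA^jf$ lie in $M$.
Conjugating these by $(f+\kappa)^{\pm1}$ gives $fA^j\kappa,\ \kappa A^jf\in M$.
Since $B=eB=be(v_0-A)$, we have
\[\cA=\C[A]+\C[A]e\cA=\C[A]+\cA e\,\C[A].\]
Therefore $f\cA e$ and $e\cA f$ are contained in $M$. Conjugation by $1+z\phi$
now gives $[f\cA e,e\cA f]\subset M$. It follows that $[\cA,p]\subset M$ for
every $p\in e\cA f+f\cA e$.

The ideal $I$ generated by $e\cA f+f\cA e$ is spanned by such elements $p$ and
their products $pq$. As $[u,pq]=[up,q]+[qu,p]$, the space $J=[\cA,I]$ is
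contained in $M$. Note that $J\subset I$ and that $J$ is stable under
conjugation.

\emph{Step 3: the action on $\cA/J$.}
We have $\cA/I=\cA_e\times\cA_f$, where the factors are the images of $e\cA e$
and $f\cA f$. The commutator induces a bilinear map
$\cA/I\times\cA/I\to\cA/J$, which vanishes on $\cA_e\times\cA_f$. It also
vanishes on $\cA_f\times\cA_f$: since $B=0$ in $\cA_f$, this factor has
commuting representatives, the polynomials in $fAf$. So the map depends only on
the components in $\cA_e$. If $\cA_e=0$, we are done.

Otherwise $\cA_e$ is local, because $e\cA e=B\cA e$ acts faithfully on $W$ by
triangular matrices with constant diagonal. Let $a,c\in\C$ be the residues of
$A,C$ in $\cA_e$, so that $a-c=y\neq0$. For a unit $g$, the identity
$g^{-1}ug=u+[g^{-1},ug]$ shows that $\Ad(g)^{-1}$ on $\cA/J$ depends only on
the component of $g$ in $\cA_e$. It is unipotent, being trivial on the kernel
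of $\cA/J\to\cA_e$ and unipotent on $\cA_e$. In the same way every $\ad u$ is
nilpotent on $\cA/J$. Moreover $\Ad(v-A)^{-1}$ is a rational function of $v$
with no pole except $v=a$, and is the identity at $v=\infty$. The same holds
for $C$ and $c$.

\emph{Step 4: separation of poles.}
Let $V\subset\cA/J$ be stable under all $\Ad h(v)$, and let $\omega$ generate
$\bigwedge^{\dim V}V$. By unipotence $\Ad h(v)$ fixes $\omega$, that is,
\[\Ad(v-A)^{-1}\omega=\Ad(v-C)^{-1}\omega.\]
Since $a\neq c$, neither side has a pole, so both equal $\omega$. Thus $V$ is
stable under $\Ad(1-A/v)$ and $\Ad(1-C/v)$. Taking logarithms and expanding in
$1/v$, we see that $V$ is stable under all $\ad A^j$ and $\ad C^j$.

Apply this to $V=M/J$ and to $V=(M+\C A^i)/J$. Then $M$ is stable under
$\ad A^j$ and $\ad C^j$, and $[C^j,A^i]\in M$ because $\ad C^j$ is nilpotent.
Lemma \ref{lem:comm} completes the proof.
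\end{proof}

\subsection{Uniform coefficients}
A uniform function also defines a functional $\lambda$ on $T$ by
\eqref{eq:lambda}, although in general not a polynomial one.

\begin{lem}\label{lem:rep}
The functionals of finitely many uniform functions factor through a
finite-dimensional representation $E$ of $T$ in which $X$ is unipotent and all
$Z_j|_{YE}$ are unipotent upper triangular in a common basis.
\end{lem}
\begin{proof}
By taking direct sums, it suffices to treat one expression \eqref{eq:unif}
(extended by zero in depth one) and one polynomial supported in depth one.
Let $N(k)$ be the unipotent matrix of size $l+1$ with superdiagonal
$k^{d_1},\ldots,k^{d_l}$ and no other off-diagonal entries. The sum in
\eqref{eq:unif} is the $(1,l+1)$ entry of $N(k_2)\cdots N(k_{n-1})$.

Let $E$ consist of the pairs $(p,q)\in\C^{l+1}[k]\oplus\C[k]$ of degree at most
a fixed large bound. For $w\in\C^{l+1}$, put $\iota(w)=(N(k)w,k^dw_1)$.
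Let $X$ act by the shift $k\mapsto k+1$, and put $Y(p,q)=\iota(p(1))$.
Then $YE=\iota(\C^{l+1})$ and $Z_j\iota(w)=\iota(N(j)w)$, as required.

Let $w_0$ be the last standard basis vector. Apply
$X^{k_1-2}Z_{k_2}\cdots Z_{k_n}$ to $(k^{d'}w_0,0)$ and evaluate the second
component at $k=2$. The result is \eqref{eq:unif} for $n\geq2$, and is zero for
$n=1$. Starting from $(0,q)$ instead gives $q(k_1)$ for $n=1$, and zero for
$n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
(1) Multiply $P_j$ by the uniform function whose value in depth $r$ is
$\prod_{i=1}^{n_0-1}(r+j-i)$. This multiplies the $n$-th identity by
$\prod_{i=1}^{n_0-1}(n-i)$, so we may assume the hypothesis for all $n\geq1$.
Let $P^{(n)}$ be the polynomial coefficient equal to $P_j$ in depth $n-j$ for
each $j$, and to zero in the other depths. Let
$P^{(n)}\leftrightarrow\mu^{(n)}$. By Proposition \ref{prop:crit}, every
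$\mu^{(n)}$ satisfies \eqref{eq:A}.

Let $\lambda_j$ be the functional of $P_j$, and take $E$ as in Lemma
\ref{lem:rep}. For an expression $u$ in $X,Y$, let $u_y$ be the endomorphism of
$E$ obtained by substituting $yY$ for $Y$. For small $y$, the endomorphism
$C_y$ is invertible, and we define a functional on the image of $T$ by
\[\mu_y(w)=\sum_{j=0}^sy^j\lambda_j(C_y^{-1}w).\]
Sorting terms by their degree in $Y$ gives the Taylor expansion
\begin{equation}\label{eq:y}
\mu_y(u_y)=\sum_{n\geq1}y^{n-1}\mu^{(n)}(u).
\end{equation}
This holds for $u\in T$, and also for $u=K^{-1}A^jK$, since $X$ is unipotent
on $E$. Hence $\mu_y$ satisfies \eqref{eq:A} for $A_y$ and $C_y$, as an
identity of rational functions of $y$ and the $v_i$.

For small $y\neq0$, Proposition \ref{prop:matrix} applies, because each
$B_yA_y^j$ is a non-commutative polynomial in the $Z_i$. So $\mu_y$ is a trace,
and by \eqref{eq:y} so is every $\mu^{(n)}$. As $\mu^{(n)}(Y^{k-1})=0$ for
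large $k$, the assertion follows from Section \ref{ss:trace}.

(2) Fix $n\geq n_0$ and put $r=n-1$. Let $\lambda$ and $\mu$ correspond to the
part of $P_0$ of depth $n$. Put $\tau(u)=\lambda(X^{-1}u)$ and $U=YX^{-1}$.
Then
\begin{gather*}
\tau(X^{a_0}YX^{a_1}\cdots YX^{a_r})=P_0(a_0+1,\ldots,a_r+1),\\
\mu(u)=\sum_{j\geq0}(1-t)^j\tau(U^ju).
\end{gather*}
Under the hypothesis, $\mu$ is a trace by the proof of (1).

If $t=1$, then $\mu=\tau$. This is a trace exactly when its value depends only
on the cyclic class of $(a_0+a_r,a_1,\ldots,a_{r-1})$. Conversely, every
polynomial trace gives a sum formula by Proposition \ref{prop:crit}.

If $t\neq1$, the components of $\mu$ of degrees $r$ and $r-1$ in $Y$ show that
both $\tau$ and $u\mapsto\tau(Uu)$ are traces. Therefore
\[\tau(uUw)=\tau(Uwu)=\tau(Uuw).\]
Writing $Y=UX$, we may thus move every $U$ to the front. So the value of $\tau$
on a word of degree $r$ in $Y$ depends only on its length, and $P_0(\bk)$
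depends only on $|\bk|$. The converse is \eqref{eq:SF}.
\end{proof}

\end{document}
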